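\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Simpler proofs for the genus spectrum\\ of a hyperbolic 3--manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

%---------------------------------------------------------------
\section{Introduction}

The lengths of the closed geodesics in an arithmetic hyperbolic manifold
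of dimension 2 or 3 determine its commensurability class (\cite{Re},
\cite{CHLR}). They determine neither its isometry type \cite{Sun} nor,
once multiplicities are forgotten, its volume \cite{LMNR}. McReynolds
and Reid \cite{McR} showed that the totally geodesic surfaces in a
hyperbolic 3--manifold behave in the same way. In this article we give
simpler proofs of their three main theorems.

Throughout, a hyperbolic 3--manifold $M=\bH^3/\Gamma$ is complete,
orientable and of finite volume. A subgroup of $\Gamma$ is
\emph{Fuchsian} if it is conjugate in $\PSL(2,\bC)$ to a lattice in
$\PSL(2,\bR)$. Free homotopy classes of immersed, orientable, totally
geodesic surfaces of finite area correspond to $\Gamma$--conjugacy
classes of Fuchsian subgroups. Let $\ell_X(M)$ count the classes whose
surface is isometric to $X$, and put
\[ \GS(M)=\{X:\ell_X(M)\neq 0\}. \]
Following \cite{McR}, two manifolds are \emph{geometrically genus
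equivalent} if their sets $\GS$ agree, and \emph{geometrically isogenus}
if their numbers $\ell_X$ agree for every $X$. One may prefer to count
only maximal Fuchsian subgroups, and our proofs apply under either
convention.

The principal result of \cite{McR} is a rigidity theorem.

\begin{theorem}\label{rigid}
Two geometrically genus equivalent arithmetic hyperbolic 3--manifolds
$M_1,M_2$ with $\GS(M_1)\neq\emptyset$ are commensurable.
\end{theorem}

The proof in \cite{McR} rests on class field theory. It builds
quaternion algebras with prescribed ramification, and then uses a
local--global criterion (\cite{MR} Theorem 9.5.5) to decide which of
them come from surfaces in $M_1$. The algebraic account in \cite{Mc} and
the effective version in \cite{LMPT} are also set in the
classification of algebras by their local invariants; see \cite{Me} for higher
dimensions. We keep the outline of \cite{McR}, which is to identify the
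two invariant trace-fields by studying the splitting of primes. However,
we replace both steps above by a formula: if the algebra $(a,b)_L$, with $a>0$, comes
from a surface, and the trace-field is $L(\sqrt d)$, then $(a,bd)_L$
comes from a perpendicular surface. The Hasse principle, the reciprocity
law and the existence theorem for quaternion algebras are then not
needed.

The other two results show that commensurability cannot be improved to
isometry. Neither assumes arithmeticity.

\begin{theorem}\label{isogenus}
Every hyperbolic 3--manifold has infinitely many pairs of finite covers
that are geometrically isogenus but not isometric.
\end{theorem}

\begin{theorem}\label{volume}
Every hyperbolic 3--manifold has a sequence of pairs $(M_j,N_j)$ of
geometrically genus equivalent finite covers with
$\vol(M_j)/\vol(N_j)\to\infty$.
\end{theorem}

In \cite{McR} these are proved for arithmetic manifolds, with the
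general case given in outline. The method there, extended to higher
dimensions in \cite{MMS}, is to bound the image of every Fuchsian
subgroup in a congruence quotient and to find a prime dividing the order
of none of these images. It involves local division algebras, strong
approximation, the Cebotarev density theorem and further divisibility
arguments. We use only one property of a Fuchsian group, that its traces
are real. An element with real trace that is trivial modulo a prime
$\overline{\mathfrak p}$ is unipotent modulo $\mathfrak p$. Both theorems
follow from this at a single split prime, with no division into cases.

%---------------------------------------------------------------
\section{Preliminaries}

We list here the textbook facts that will be used.\smallskip

\noindent\textbf{Notation:} Number fields are subfields of $\bC$, and
$R_K$ is the ring of integers of $K$. For $g\in\PGL(2,E)$, with $E$ any
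field, put $\tau(g)=(\tr g)^2/\det g$, computed on any representative.
The quaternion algebra over $E$ with $i^2=a$, $j^2=b$, $ij=-ji$ is
written $(a,b)_E$.

\subsection{}\label{algebra}

Any pure quaternion $i$ with $i^2\neq0$ can be completed to a pair $i,j$
as above. If $a$ is not a square in $E$, then $(a,b)_E$ splits exactly
when $b$ is a norm from $E(\sqrt a)$. A quaternion algebra over a number
field splits at all but finitely many places. For these facts see
\cite{MR} Chapter 2.

We also need the global square theorem (\cite{OM} 65:15): \emph{if a
nonzero element $d$ of a number field $K$ is a square in $K_\nu$ for all
but finitely many $\nu$, then it is a square in $K$.} Indeed, otherwise
almost every prime splits in the quadratic extension $K'=K(\sqrt d)$.
Then $\zeta_{K'}$ and $\zeta_K^2$ differ in only finitely many Euler
factors, although the first has a simple pole at $1$ and the second a
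double pole.

\subsection{}\label{invariants}

Let $\Delta$ be a lattice in $\PSL(2,\bC)$ or a Fuchsian subgroup of
one, and let $\Delta^{(2)}$ be generated by the squares in $\Delta$. The
invariant trace-field $k\Delta$ is generated by the traces of
$\Delta^{(2)}$, or equivalently by $\tau(\Delta)$. The invariant
quaternion algebra $A\Delta\subset\Mat(2,\bC)$ is the $k\Delta$--span of
the matrices representing $\Delta^{(2)}$. We call $(k\Delta,A\Delta)$ the
\emph{invariants} of $\Delta$, the algebra being taken up to
$k\Delta$--isomorphism. They are unchanged by conjugation and by passage
to a subgroup of finite index. If $\Delta$ is a lattice in
$\PSL(2,\bC)$, then $k\Delta$ is not real, and $\Delta$ can be conjugated
to have its entries in a number field. See \cite{MR} Chapter 3.

Write $P\mathcal O^1$ for the image in $\PSL(2,\bC)$ of the norm one
elements of an order $\mathcal O$. The basic facts on arithmetic groups
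are as follows (\cite{MR} Chapter 8).
\begin{itemize}
\item[(A)] If $\Gamma$ is an arithmetic Kleinian group, then $k\Gamma$
has exactly one complex place, $A\Gamma$ is ramified at every real
place, and $\Gamma$ is commensurable with $P\mathcal O^1$ for every
order $\mathcal O$ of $A\Gamma$. In particular, by the Skolem--Noether
theorem, two such groups with the same invariants are commensurable
after conjugation.
\item[(B)] Let $L$ be totally real, and let $B\subset\Mat(2,\bC)$ be a
quaternion algebra over $L$ that splits at the inclusion $L\subset\bR$
and ramifies at the other real places. For any order $\mathcal O$ of
$B$, the group $P\mathcal O^1$ is conjugate to a lattice in
$\PSL(2,\bR)$ and has invariants $(L,B)$.
\end{itemize}

\subsection{}\label{finite}

For a prime $p\geq5$, the group $\PSL(2,\bF_p)$ is simple, and its
automorphisms are conjugations by elements of $\PGL(2,\bF_p)$
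\cite{SW}. By Dickson's theorem (\cite{Hu} II.8.27), a proper subgroup
is metabelian or isomorphic to $S_4$ or $A_5$. Hence the word
\[ w=\bigl[[x_1^{60},x_2^{60}],[x_3^{60},x_4^{60}]\bigr] \]
vanishes identically on every proper subgroup.

%---------------------------------------------------------------
\section{Perpendicular surfaces: Theorem \ref{rigid}}

\subsection{}

Call $(L,B)$ a \emph{real pair} if $L\subset\bR$ is a number field and
$B$ is a quaternion algebra over $L$ with
$B\otimes_L\bR\cong\Mat(2,\bR)$. The invariants of a Fuchsian subgroup
of a lattice form a real pair. The next lemma is the usual translation
of surfaces into algebras, due to Maclachlan and Reid (see \cite{MR}
\S9.5). We include a proof, which shows that it does not depend on the
classification of quaternion algebras.

\begin{lemma}\label{dictionary}
Let $\Gamma$ be an arithmetic Kleinian group with invariants $(k,A)$. A
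real pair $(L,B)$ occurs as the invariants of a Fuchsian subgroup of
$\Gamma$ if and only if $L\subset k$ and $B\otimes_Lk\cong A$. In that
case $[k:L]=2$.
\end{lemma}

\begin{proof}
If $F<\Gamma$ is Fuchsian, then $kF\subset k$ and $AF\subset A$. The map
$AF\otimes_{kF}k\to A$ is an isomorphism, since both algebras are simple
of dimension $4$.

Conversely, suppose $A=B\otimes_Lk$. A real embedding of $k$ ramifies
$A$, so its restriction to $L$ ramifies $B$ and is not the inclusion.
The inclusion of $L$ therefore extends to exactly two embeddings of $k$,
the non-real ones, and $[k:L]=2$. Every other embedding of $L$ extends
to a real embedding of $k$, so it is real and ramifies $B$. Thus (B)
applies to an order $\mathcal O$ of $B$. By (A), applied to the order
$R_k\mathcal O$ of $A$, the group $\Gamma\cap P\mathcal O^1$ has finite
index in $P\mathcal O^1$. It is the required subgroup.
\end{proof}

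\subsection{Proof of Theorem \ref{rigid}}

We prove the following statement. It contains Theorem \ref{rigid}, and
also the version for commensurability classes of surfaces in \cite{McR}
\S3.2.

\begin{theorem}\label{onesided}
Let $M_1=\bH^3/\Gamma_1$ and $M_2=\bH^3/\Gamma_2$ be arithmetic, with
$\GS(M_1)\neq\emptyset$. If every surface in $\GS(M_1)$ is commensurable
with a surface in $\GS(M_2)$, then $M_1$ and $M_2$ are commensurable.
\end{theorem}

\begin{proof}
Let $(k_n,A_n)$ be the invariants of $\Gamma_n$. By hypothesis some real
pair $(L,B)$ occurs in $\Gamma_1$, and every pair that occurs in
$\Gamma_1$ occurs in $\Gamma_2$. Lemma \ref{dictionary} gives
$[k_n:L]=2$ and $A_n\cong B\otimes_Lk_n$ for $n=1,2$. Write
$k_1=L(\sqrt d)$. If $d$ is a square in $k_2$, then $k_1=k_2$ and
$A_1\cong A_2$, and we are done by (A).

Take any presentation $B\cong(a,b)_L$ with $a>0$, and put
$B'=(a,bd)_L$. Since $a>0$, the pair $(L,B')$ is real. Since $d$ is a
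square in $k_1$, we have $B'\otimes_Lk_1\cong A_1$. By Lemma
\ref{dictionary}, $(L,B')$ occurs in $\Gamma_1$. Hence it occurs in
$\Gamma_2$, and so
\[ (a,bd)_{k_2}\cong A_2\cong(a,b)_{k_2}. \]
The lemma below, with $K=k_2$, now finishes the proof.
\end{proof}

\begin{lemma}\label{square}
Let $(L,B)$ be a real pair, $K/L$ a finite extension and
$d\in L^\times$. If $(a,bd)_K\cong(a,b)_K$ whenever $B\cong(a,b)_L$ with
$a>0$, then $d$ is a square in $K$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite place of $K$, lying over the place $\omega$ of $L$
and the rational prime $p$, and let $v$ be its normalized valuation.
Omitting finitely many $\nu$, we may assume that $p$ is odd, $v(p)=1$,
$v(d)=0$, and $B$ splits at $\omega$.

Both $B\otimes_L\bR$ and $B\otimes_LL_\omega$ are matrix algebras, so
each contains the pure quaternion
$\left(\begin{smallmatrix}0&p\\1&0\end{smallmatrix}\right)$, whose
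square is $p$. As $L$ is dense in $\bR\times L_\omega$, there is a pure
quaternion $i\in B$ so close to both that $a=i^2$ satisfies $a>0$ and
$v(a)=1$. Complete it to a presentation $B\cong(a,b)_L$.

Now $(a,b)$ splits over $K_\nu$, and by hypothesis so does $(a,bd)$.
Thus $b$ and $bd$ are norms from $K_\nu(\sqrt a)$, and so is their
quotient:
\[ d=x^2-ay^2,\qquad x,y\in K_\nu. \]
A nonzero $x^2$ has even valuation and a nonzero $ay^2$ has odd
valuation, so $v(d)=0$ forces $v(x)=0<v(ay^2)$. By Hensel's lemma $d$ is
a square in $K_\nu$. The global square theorem completes the proof.
\end{proof}

\noindent\textbf{Remark:} Inside $A_1$, the algebra $B'$ is generated by
$i$ and $\sqrt d\,j$. Choose coordinates in which $i$ is diagonal and
$B$ consists of real matrices. Since $d<0$, the circles belonging to $B$
and $B'$ are the real and the imaginary axis. So the second plane is
obtained by turning the first through a right angle about the axis of
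$i$.

%---------------------------------------------------------------
\section{Real traces: Theorem \ref{volume}}

\subsection{Lifting surfaces}

The idea of passing to a regular cover in which every surface lifts, and
the resulting formula for multiplicities, come from \cite{McR} \S4. We
use a criterion that refers only to traces.

\begin{lemma}\label{lifting}
Let $\bH^3/\Delta$ be a hyperbolic 3--manifold. Let $\Lambda$ be a
normal subgroup of finite index $n$ in $\Delta$ that contains every
$\gamma\in\Delta$ with $\tau(\gamma)\in\bR$. Then
$\ell_X(\bH^3/\Lambda)=n\,\ell_X(\bH^3/\Delta)$ for all $X$.
\end{lemma}

\begin{proof}
Let $F<\Delta$ be Fuchsian, with normalizer $N$ in $\Delta$. The group
$N$ preserves the limit circle of $F$, so it is conjugate into
$\PGL(2,\bR)$, where $\tau$ is real. Hence $F\leq N\leq\Lambda$. Thus
$\Delta$ and $\Lambda$ have the same Fuchsian subgroups, and the
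$\Delta$--conjugacy class of $F$ breaks into
$|\Lambda\backslash\Delta/N|=n$ classes under $\Lambda$.
\end{proof}

\subsection{A prime and its conjugate}\label{covers}

Fix a hyperbolic 3--manifold $M=\bH^3/\Gamma$. After conjugation, the
entries of $\Gamma$ lie in a finite Galois extension $K/\bQ$, which we
take to contain $e^{2\pi i/8}$. Since $\Gamma$ is finitely generated,
they lie in $R=R_K[1/m]$ for some integer $m\geq1$. This ring is stable
under complex conjugation.

Infinitely many primes $p\nmid m$ split completely in $K$, and they
satisfy $p\equiv1\pmod 8$. For each one, reduction modulo a prime above
$p$ gives a ring homomorphism $\rho\colon R\to\bF_p$. A given nonzero
element of $R$ is killed by $\rho$ for only finitely many $p$. Put
$G=\PSL(2,\bF_p)$, and define $\phi,\psi\colon\Gamma\to G$ entrywise by
$\phi(\gamma)=\rho(\gamma)$ and $\psi(\gamma)=\rho(\overline\gamma)$.
Then
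\begin{equation}\label{traces}
\tau(\phi(\gamma))=\rho(\tau(\gamma)),\qquad
\tau(\psi(\gamma))=\rho\bigl(\overline{\tau(\gamma)}\bigr).
\end{equation}

The following is a known instance of strong approximation. Its direct
proof combines the use of Dickson's theorem by Long and Reid \cite{LR}
with P.~Hall's argument on simple quotients \cite{Ha}.

\begin{lemma}\label{onto}
For all but finitely many of these primes, $\phi(\ker\psi)=G$.
\end{lemma}

\begin{proof}
As $\Gamma$ contains a free group of rank $4$, the word $w$ of
\S\ref{finite} takes a value $\gamma_1\neq1$ in $\Gamma$. As $k\Gamma$
is not real, some $\gamma_2\in\Gamma$ has $\tau(\gamma_2)\notin\bR$.
Omitting finitely many $p$, we have $\phi(\gamma_1)\neq1$ and, by
(\ref{traces}), $\tau(\phi(\gamma_2))\neq\tau(\psi(\gamma_2))$.

The first condition shows that $\phi$ is onto, so the normal subgroup
$\phi(\ker\psi)$ is either $G$ or trivial. If it is trivial, then
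$\phi=\alpha\circ\psi$ for a surjection $\alpha\colon\psi(\Gamma)\to G$.
Comparing orders, $\alpha$ is an automorphism of $G$. It therefore
preserves $\tau$, which contradicts the second condition.
\end{proof}

From now on $p$ is one of the primes given by Lemma \ref{onto}. For a
subgroup $H<G$ put
\[ \Lambda_H=\ker\psi\cap\phi^{-1}(H),\qquad M_H=\bH^3/\Lambda_H. \]
These are finite covers of $M$, and $M_{\{1\}}\to M_H$ is a regular
cover of degree $|H|$.

\begin{proposition}\label{formula}
If $p\nmid|H|$, then $\ell_X(M_{\{1\}})=|H|\,\ell_X(M_H)$ for all $X$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Lambda_H$ have $\tau(\gamma)\in\bR$. By (\ref{traces}),
$\tau(\phi(\gamma))=\tau(\psi(\gamma))=\tau(1)=4$. So $\phi(\gamma)$ is
unipotent and has order $1$ or $p$. Since it lies in $H$, it is trivial,
and $\gamma\in\Lambda_{\{1\}}$. Now apply Lemma \ref{lifting}.
\end{proof}

\subsection{Proof of Theorem \ref{volume}}

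Let $T<G$ be the diagonal subgroup, of order $(p-1)/2$. By Proposition
\ref{formula}, $M_{\{1\}}$ and $M_T$ are geometrically genus equivalent.
The ratio of their volumes is $(p-1)/2$, and $p$ can be taken
arbitrarily large.\qed

%---------------------------------------------------------------
\section{Two groups of order four: Proof of Theorem \ref{isogenus}}

Keep the notation of \S\ref{covers}, and let $\zeta\in\bF_p^\times$ have
order $8$. Consider the elements
\[ c=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad
   s=\begin{pmatrix}0&1\\-1&0\end{pmatrix} \]
of $G$. The subgroup $C=\langle c\rangle$ is cyclic of order $4$, and
$V=\langle c^2,s\rangle$ is a Klein four-group. Proposition
\ref{formula} gives
\[ 4\,\ell_X(M_C)=\ell_X(M_{\{1\}})=4\,\ell_X(M_V), \]
so $M_C$ and $M_V$ are geometrically isogenus.

We separate them by reducing traces, as is done in \cite{McR} \S5.
Choose $\gamma\in\Lambda_C$ with $\phi(\gamma)=c$, so that
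$\rho(\tau(\gamma))=\zeta^2+2+\zeta^{-2}=2$. An isometry $M_C\to M_V$
would carry $\gamma$ to some $\delta\in\Lambda_V$, with $\tau(\gamma)$
equal to $\tau(\delta)$ or $\overline{\tau(\delta)}$. But the nontrivial
elements of $V$ have trace $0$, and $\psi(\delta)=1$. So (\ref{traces})
gives
\[ \rho(\tau(\delta))\in\{0,4\},\qquad
   \rho\bigl(\overline{\tau(\delta)}\bigr)=4, \]
and neither value is $2$. Hence $M_C$ and $M_V$ are not isometric. Their
degrees over $M$ are at least $|G|/4$, so varying $p$ gives infinitely
many pairs.\qed

%---------------------------------------------------------------
\section{Examples}

\subsection{}

Let $\Gamma_1$ and $\Gamma_2$ be torsion-free subgroups of finite index
in $\PSL(2,\bZ[\sqrt{-1}])$ and $\PSL(2,\bZ[\sqrt{-2}])$. Both contain a
Fuchsian subgroup with algebra $\Mat(2,\bQ)\cong(3,1)_\bQ$. Here $d=-1$,
and the perpendicular surface in $\bH^3/\Gamma_1$ has algebra
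$(3,-1)_\bQ$. This algebra does not split over $\bQ_3$, which contains
$\sqrt{-2}$. By Lemma \ref{dictionary}, the surface is commensurable
with no totally geodesic surface in $\bH^3/\Gamma_2$.

\subsection{}

Take the Picard group $\PSL(2,\bZ[i])$, and let $\phi$ and $\psi$ be
reduction modulo $4+i$ and $4-i$. Elementary matrices show that
$\phi\times\psi$ maps onto $\PSL(2,\bF_{17})^2$, and $\ker\psi$ is
torsion-free. The arguments above therefore apply with $p=17$. The
manifolds $M_C$ and $M_V$ are nonisometric, geometrically isogenus
covers of the Picard orbifold of degree $2448^2/4=1{,}498{,}176$.

%---------------------------------------------------------------
\end{document}
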